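\documentclass[11pt,letterpaper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\setenumerate[0]{label={\normalfont(\roman*)}}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SRad}{\mathtt{SRad}}
\newcommand{\SRate}{\mathtt{SRate}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
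\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rot}{Rot}

\begin{document}

\title{The sharp Hilbert--Schmidt stability modulus\\ of the lamplighter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Hilbert--Schmidt stability modulus of the lamplighter group up to a universal constant. Two unitary matrices that satisfy its first $M$ defining relations with error $\eps$ lie within $O(1/M+\eps^{2/3})$ of a representation of the same dimension, and neither term can be improved. Thus the precision needed to reach distance $\kappa$ is of order exactly $\kappa^{3/2}$, where the theorem of Dogon and Vidick requires $\kappa^{49}$. The upper bound compares models of the given pair at all scales, modulo operators of small rank. The exponent $2/3$ is forced by the regular simplex.
\end{abstract}

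\section{Introduction}

For $X\in M_d(\C)$, let $\|X\|_{\HS}=(\frac1d\Tr X^*X)^{1/2}$ be the \emph{normalized Hilbert--Schmidt norm}. A group is Hilbert--Schmidt stable if unitaries that nearly satisfy its relations in this norm are near unitaries that satisfy them exactly, uniformly in $d$. We study the quantitative form of this property for the \emph{lamplighter group}
\[
\Gamma=\Z/2\wr\Z=\langle a,t\mid a^2,\ [a,t^{-i}at^i]\ (i\ge1)\rangle .
\]
Since the presentation is infinite, there are two parameters: how many relations are tested, and how precisely. Given $M\ge1$ and $\eps\ge0$, consider pairs $A,T\in U(d)$ with
\begin{equation}\label{eq:hyp}
\|A^2-1\|_{\HS}\le\eps,\qquad \|[A,T^{-i}AT^i]\|_{\HS}\le\eps\quad(0\le i\le2M).
\end{equation}
The \emph{distance} of $(A,T)$ from the representations of $\Gamma$ is the least value of $\max(\|A-\widetilde A\|_{\HS},\|T-\widetilde T\|_{\HS})$ over pairs $\widetilde A,\widetilde T\in U(d)$ satisfying all the relations of $\Gamma$. The \emph{stability modulus} $\omega(M,\eps)$ is the supremum of this distance over all $d$ and all pairs satisfying \eqref{eq:hyp}.

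Dogon and Vidick \cite[Theorem 1.1]{DV} proved that $\omega(M,\eps)\le\kappa$ for $M=\lceil C\kappa^{-21}\rceil$ and $\eps=c\kappa^7/M^2$, which is of order $\kappa^{49}$. Our main result determines $\omega$ in the whole range of both parameters.

\begin{theorem}\label{thm:main}
There are universal constants $C,c>0$ such that for all $M\ge1$ and $0\le\eps\le1$,
\[
c\Big(\frac1M+\eps^{2/3}\Big)\;\le\;\omega(M,\eps)\;\le\;C\Big(\frac1M+\eps^{2/3}\Big).
\]
If $A^2=1$, the upper bound holds with $\widetilde A=A$. The lower bound $c\eps^{2/3}$ is attained by pairs that satisfy \eqref{eq:hyp} for every $i\in\Z$.
\end{theorem}

So the conclusion of \cite[Theorem 1.1]{DV} holds with
\[
M=\lceil C\kappa^{-1}\rceil,\qquad \eps=c\,\kappa^{3/2},
\]
and both orders are optimal. Testing more relations, even all of them, does not allow a coarser precision.

Qualitative stability of $\Gamma$ is due to Levit and Lubotzky \cite{LL} for permutations and to Levit and Vigdorovich \cite{LV} for the Hilbert--Schmidt norm. Quantitative results for abelian groups include \cite{Glebsky,BM,CVY}. For $\Gamma$, the best earlier bounds we know are those of \cite{DV}. The lower bound $c/M$ comes from \cite[Appendix A]{DV}; the upper bound and the lower bound $c\eps^{2/3}$ are proved here.

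The result of \cite{DV} was also stated in terms of the \emph{stability radius growth} of \cite{DLV} and the \emph{stability rate}, both recalled in Section~\ref{sec:rate}. The bounds obtained there are $r^{21}$ and $\kappa^{70}$ \cite[Theorem 1.2]{DV}. Our method determines these two functions as well.

\begin{theorem}\label{thm:rate}
For the generating set $\{a,t\}$, we have $\SRad_\Gamma(r)=\Theta(r)$ as $r\to\infty$. Moreover, there are universal constants $C,c>0$ such that
\[
c\kappa\le\SRate^{r}_\Gamma(\kappa)\le3\kappa\qquad\text{whenever $0<\kappa\le1$ and $r\ge C/\kappa$.}
\]
\end{theorem}

The exponents in the two theorems differ because the stability rate tests every product in a ball, whereas \eqref{eq:hyp} tests the lamps only two at a time.

\subsection*{On the proof}

Like \cite{DV}, we use the joint spectral measure of finitely many lamps to pass to the full shift, and there we treat nearly periodic sequences separately from the rest, which is covered by towers over a marker set. The main difference is that we keep track of the \emph{rank} of an error as well as its norm.

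\paragraph{Local models.}
For each $n\le M$ we construct a model of $(A,T)$ in which $2n+1$ consecutive lamps commute exactly. We use the dilation and averaging method of Gowers and Hatami \cite{GH}, in the form given by De Chiffre, Ozawa and Thom \cite{DOT}, together with a version of the quantum union bound \cite{Gao}. The models are built independently of each other. Those at scales $n$ and $100n$ agree up to an operator of rank $O(n^2\eps^2d)$ and an error of normalized norm $O(\sqrt n\,\eps)$.

\paragraph{Spreading errors of small rank.}
The central step is Proposition~\ref{prop:spread}. Suppose the shift in a representation of $\Gamma$ undergoes a perturbation of rank $r$ that leaves $2n+1$ lamps unchanged. We show that the result is within $O(\sqrt{r/n})$ of another representation in the unnormalized norm, which gains a factor $\sqrt n$ over the trivial bound. The perturbation is divided into small pieces that act at different times. This is a Hilbert--Schmidt form of Berg's gradual exchange technique \cite{Berg}; see \cite{Loring} for its use in dynamics. Our markers are a variant of the randomized synchronizing sets of Kempa and Kociumaka \cite{KK}.

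\paragraph{Descending through the scales.}
The model at the top scale $m\le M$ is within $O(1/m+\eps)$ of a representation. We pass this representation down from each model to the next, at a cost of $O(\sqrt n\,\eps)$ at scale $n$, until we reach $(A,T)$ at scale $0$. The costs add up to $O(1/m+\sqrt m\,\eps)$, which is smallest for $m$ of order $\eps^{-2/3}$.

\paragraph{The simplex.}
For the lower bound, $T$ permutes the $d+1$ vertices of a regular simplex in $\C^d$ cyclically and $A$ is the reflection along one vertex. All the commutators have size $O(d^{-3/2})$. A very close representation would have to make the $d+1$ vertices orthogonal, and there is no room for this. The distance turns out to be at least $1/(4d)$. Removing one dimension from a representation is a device used by Becker and Lubotzky \cite{BL} for groups with property (T).

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:models} constructs the local models. Section~\ref{sec:main} deduces the upper bound in Theorem~\ref{thm:main} from Proposition~\ref{prop:spread}. That proposition is proved in Section~\ref{sec:spread}, using the markers of Section~\ref{sec:markers}. Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate}, and the lower bounds in Appendix~\ref{sec:lower}.

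\section{Preliminaries}\label{sec:prelim}

\subsection*{Standing notations}
\begin{itemize}
\item Hilbert spaces are finite-dimensional, and constants in $O(\cdot)$ are universal. An \emph{involution} is a self-adjoint unitary, and $[X,Y]=XY-YX$ for operators.
\item $\|X\|=(\Tr X^*X)^{1/2}$ is the \emph{unnormalized} Hilbert--Schmidt norm, with inner product $\langle X,Y\rangle=\Tr X^*Y$. The operator norm is $\|X\|_{\op}$.
\item For real $r\ge0$, put $\tail_r(X)=\min\{\|X-R\|:\rk R\le r\}$. This is the $\ell^2$-norm of the singular values of $X$ with the $\lfloor r\rfloor$ largest removed. It does not increase when $X$ is multiplied by contractions, and $\tail_{r+s}(X+Y)\le\tail_r(X)+\tail_s(Y)$.
\end{itemize}
If $H$ is self-adjoint and $f$ is $L$-Lipschitz, then comparing entries in an eigenbasis of $H$ gives
\begin{equation}\label{eq:lip}
\|[f(H),U]\|\le L\,\|[H,U]\|\qquad\text{for every operator }U.
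\end{equation}

\subsection{Windows and shifts}

Let $\Sigma=\{\pm1\}^\Z$, with the shift $(\sigma x)_i=x_{i+1}$. A subset of $\Sigma$ is \emph{$n$-defined} if membership depends only on the coordinates in $[-n,n]$.

\begin{definition}
An \emph{$n$-window} on $\cK$ is a family $(B_i)_{|i|\le n}$ of commuting involutions. For $0\le m\le n$, an \emph{$m$-shift} is a unitary $U$ on $\cK$ such that
\begin{equation}\label{eq:shift}
B_iU=UB_{i+1}\qquad(-m\le i<m).
\end{equation}
It is \emph{exact} if $a\mapsto B_0$, $t\mapsto U$ defines a representation of $\Gamma$. We write $\dist_m(T)$ for the minimum of $\|T-S\|$ over exact $m$-shifts $S$, and $\cM_m$ for the commutant of $\{B_i:|i|\le m\}$.
\end{definition}

For a word $x\in\{\pm1\}^{[-n,n]}$, let $\cK(x)$ be the corresponding joint eigenspace of the window and $E(x)$ the projection onto it. Summing over words defines $\cK(\Omega)$ and $E(\Omega)$ for $n$-defined sets $\Omega$. The following facts are immediate from \eqref{eq:shift}.
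\begin{enumerate}[label=(S\arabic*)]
\item Multiplying an $m$-shift on either side by a unitary in $\cM_m$ gives an $m$-shift. Conjugation by such a unitary preserves exact $m$-shifts, and hence $\dist_m$.
\item Let $V$ be a product of $j\le m$ many $m$-shifts. Then $B_iV=VB_{i+j}$ for $-m\le i\le m-j$. Hence $VE(\Omega)V^*=E(\sigma^j\Omega)$ if $\Omega$ and $\sigma^j\Omega$ are both $m$-defined. If $V'$ is another product of $j$ many $m$-shifts, then $V^*V',\,V'V^*\in\cM_{m-j}$.
\end{enumerate}

We view a word $x$ as an edge of the de Bruijn graph, from its prefix $x^-=(x_{-n},\dots,x_{n-1})$ to its suffix $x^+=(x_{-n+1},\dots,x_n)$. For a function $\mu$ on words put $\mu^\pm(y)=\sum_{x^\pm=y}\mu(x)$. We call $\mu$ \emph{balanced} if $\mu\ge0$ and $\mu^+=\mu^-$. For $m=n$, the relation \eqref{eq:shift} says that $U$ maps $\bigoplus_{x^+=y}\cK(x)$ into $\bigoplus_{x^-=y}\cK(x)$ for every vertex $y$. Working at each vertex separately, we get:
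\begin{enumerate}[label=(S\arabic*),start=3]
\item An $n$-window admits an $n$-shift if and only if $x\mapsto\dim\cK(x)$ is balanced. In that case every operator $Y$ satisfying \eqref{eq:shift} with $m=n$ has a polar decomposition $Y=U|Y|$ in which $U$ is an $n$-shift.
\end{enumerate}

\begin{lemma}[Integer rounding]\label{lem:integer}
Let $\mu$ be balanced and let $k_0$ be an integer-valued function on words. There is a balanced integer-valued $k$ with $\lfloor\mu\rfloor\le k\le\lceil\mu\rceil$ and $\|k-k_0\|_{\ell^1}\le\|\mu-k_0\|_{\ell^1}$.
\end{lemma}
\begin{proof}
The balanced real functions between $\lfloor\mu\rfloor$ and $\lceil\mu\rceil$ form a polytope containing $\mu$. Its vertices are integral, because the incidence matrix of a directed graph is totally unimodular \cite[Chapter 19]{Schrijver}. Since $k_0$ is integral, $k\mapsto\|k-k_0\|_{\ell^1}$ is affine on this polytope, so it is minimized at a vertex.
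\end{proof}

\subsection{Representations of the lamplighter group}

An involution $B$ and a unitary $S$ define a representation of $\Gamma$ if and only if they have a \emph{monomial basis}: an orthonormal eigenbasis of $B$ that $S$ permutes up to scalars. Indeed, in such a basis all the $S^{-i}BS^i$ are diagonal. Conversely, if these operators commute, then $S$ permutes their joint eigenspaces. For each cycle of eigenspaces, of length $q$ say, diagonalize $S^q$ on one of them and transport the basis by $S$.

We use monomial bases to move representations between spaces of slightly different dimensions.

\begin{definition}
Let $(B_i)$ and $(B_i')$ be windows on $\cK$ and $\cK'$. An \emph{$(n,r)$-identification} is a contraction $X:\cK'\to\cK$ which satisfies $B_iX=XB_i'$ for $|i|\le n$ and is isometric on a subspace of dimension at least $\max(\dim\cK,\dim\cK')-r$.
\end{definition}

\begin{lemma}[Transfer]\label{lem:transfer}
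Suppose the window on $\cK$ admits an $n$-shift. Then it admits an exact $n$-shift. Moreover, given an $(n,r)$-identification $X:\cK'\to\cK$ and an exact $n$-shift $S'$ on $\cK'$, there is an exact $n$-shift $S$ on $\cK$ such that
\[
\tail_{7r+s}(T-S)\le\tail_s(TX-XT')+\|T'-S'\|
\]
for all $s\ge0$ and all unitaries $T$ on $\cK$ and $T'$ on $\cK'$.
\end{lemma}
\begin{proof}
Fix a monomial basis of $\cK'$. The space $D=\ker(1-X^*X)$ splits as $\bigoplus_xD_x$, where $x\in\{\pm1\}^{[-n,n]}$ and $D_x\subset\cK'(x)$. Let $D_x'\subset\cK'(x)$ be spanned by $\dim D_x$ basis vectors, and choose a unitary $u_x:D_x'\to D_x$ fixing $D_x\cap D_x'$ pointwise. Define $X'$ to be $Xu_x$ on $D_x'$ and zero on the remaining basis vectors. This is a partial isometry that intertwines the windows, and $\rk(X-X')\le2r$.

Complete the nonzero images of the basis vectors under $X'$ to an orthonormal basis of $\cK$ consisting of joint eigenvectors. The operator $X'S'X'^*$ satisfies \eqref{eq:shift} with $m=n$. It annihilates at most $2r$ basis vectors and maps the others injectively to basis vectors, up to unimodular scalars. By (S3), at each vertex of the de Bruijn graph this partial injection extends to a bijection. The result is a monomial, hence exact, $n$-shift $S$ with $\rk(S-XS'X^*)\le6r$. The case $\cK'=0$ gives the first assertion. For the second, note that $\rk(1-XX^*)\le r$ and
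\[
T-S=T(1-XX^*)+(TX-XT')X^*+X(T'-S')X^*+(XS'X^*-S).\qedhere
\]
\end{proof}

\section{Local models}\label{sec:models}

In this section $A$ is an involution and $T$ is a unitary on $\C^d$. Put $A_i=T^{-i}AT^i$ and
\begin{equation}\label{eq:eta}
\eta_n^2=\sum_{i=1}^{2n}\|[A,A_i]\|^2,\qquad\Delta_n=(2n+1)\eta_n^2 .
\end{equation}

\begin{proposition}[Local models]\label{prop:models}
For every $n\ge0$ there is a space $\cK_n$ with an $n$-window and an $n$-shift $T_n$ such that the following hold.
\begin{enumerate}
\item $\dim\cK_n\le d+4\Delta_n$, and the model for $n=0$ is unitarily equivalent to $(A,T)$.
\item For $n\le N$ there is an $(n,O(\Delta_N))$-identification $X:\cK_N\to\cK_n$ with
\[
\tail_{O(\Delta_N)}(T_nX-XT_N)=O(\eta_N).
\]
\end{enumerate}
\end{proposition}

\subsection{Dilation and averaging}

The first lemma is a form of the quantum union bound \cite{Gao}. Its proof is of the elementary kind found in \cite{KMW,OV}.

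\begin{lemma}\label{lem:union}
Let $C_1,\dots,C_k$ be involutions and let $\psi=C_1^{s_1}\cdots C_k^{s_k}$, with $s\in\{0,1\}^k$ uniformly random. Then $\E\|[X,\psi]\|^2\le\sum_j\|[X,C_j]\|^2$ for every operator $X$.
\end{lemma}
\begin{proof}
The maps $\Pi_jY=\frac12(Y+C_jYC_j)$ are orthogonal projections on the space of operators. Put $X_{k+1}=X$ and $X_j=\Pi_jX_{j+1}$. Then $X_1=\E\,\psi X\psi^*$, so
\[
e:=\E\|[X,\psi]\|^2=2\operatorname{Re}\langle X,X-X_1\rangle\ge\|X\|^2-\|X_1\|^2=\sum_j\|X_{j+1}-X_j\|^2 .
\]
The difference $X_{j+1}-X_j$ lies in the range of $1-\Pi_j$, and $\|(1-\Pi_j)X\|=\frac12\|[X,C_j]\|$. Hence
\[
e\le\sum_j\|[X,C_j]\|\,\|X_{j+1}-X_j\|\le\Big(\sum_j\|[X,C_j]\|^2\Big)^{1/2}e^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Dilation]\label{lem:dilation}
For every $n\ge0$ there are a space $\hat\cK$ with an $n$-window $(\hat B_i)$, an $n$-shift $\hat T$, and an isometry $W:\C^d\to\hat\cK$ such that
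\[
\|\hat B_iW-WA_i\|\le\eta_n\quad(|i|\le n),\qquad\|\hat TW-WT\|\le\eta_n .
\]
Each spectral projection $\hat E(x)$ has rank $d$, and $\mu(x)=\|\hat E(x)W\|^2$ is balanced.
\end{lemma}
\begin{proof}
Let $\hat\cK$ be the $L^2$-space of $\C^d$-valued functions on $(\Z/2)^{[-n,n]}$, for the uniform probability measure. Writing $e_i$ for the standard generators, set
\[
(Wv)(s)=A_{-n}^{s_{-n}}\cdots A_n^{s_n}v,\qquad(\hat B_i\xi)(s)=\xi(s+e_i),\qquad(\hat T\xi)(s)=TA_{n+1}^{s_n}A_{-n}^{s_n}\,\xi(s'),
\]
where $s'_{-n}=s_n$ and $s'_{i+1}=s_i$ for $i<n$. Then $\hat T$ is an $n$-shift. By Lemma~\ref{lem:union},
\[
\|\hat B_iW-WA_i\|^2=\E\|[A_i,A_{i+1}^{s_{i+1}}\cdots A_n^{s_n}]\|^2\le\eta_n^2 .
\]
Put $\psi=A_{-n+1}^{s_{-n}}\cdots A_n^{s_{n-1}}$. Then $(\hat TWv)(s)=TA_{n+1}^{s_n}\psi v$, while $A_iT=TA_{i+1}$ gives $(WTv)(s)=T\psi A_{n+1}^{s_n}v$. So the same lemma yields $\|\hat TW-WT\|\le\eta_n$.

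The space $\hat\cK(x)$ consists of the functions $s\mapsto(\prod_ix_i^{s_i})v$ with $v\in\C^d$. Therefore
\[
\mu(x)=\Big\|\frac{1+x_{-n}A_{-n}}2\cdots\frac{1+x_nA_n}2\Big\|^2 .
\]
By Pythagoras, summing over $x_{-n}$ deletes the first factor and summing over $x_n$ deletes the last. The two resulting functions of a word of length $2n$ coincide, by conjugation with $T$.
\end{proof}

\begin{lemma}[Averaging]\label{lem:average}
Let $\cK,\cK'$ carry $n$-windows $(B_i),(B_i')$ and $n$-shifts $U,U'$. Suppose $Y:\cK'\to\cK$ satisfies $\|B_iY-YB_i'\|\le\eta$ for $|i|\le n$ and $\|UY-YU'\|\le\eta$. Then $\bar Y=\sum_xE(x)YE'(x)$ intertwines the windows, and
\[
\|\bar Y\|_{\op}\le\|Y\|_{\op},\qquad\|Y\|^2-\|\bar Y\|^2=\|Y-\bar Y\|^2\le\tfrac14(2n+1)\eta^2,\qquad\|U\bar Y-\bar YU'\|\le2\eta .
\]
\end{lemma}
\begin{proof}
The maps $\Pi_iY=\frac12(Y+B_iYB_i')$ are commuting orthogonal projections, they are contractive for $\|\cdot\|_{\op}$, and their product sends $Y$ to $\bar Y$. Since $1-\prod\Pi_i\le\sum(1-\Pi_i)$ and $\|Y-\Pi_iY\|\le\eta/2$, the first two claims follow. Let $\Pi^+=\prod_{i>-n}\Pi_i$ and $\Pi^-=\prod_{i<n}\Pi_i$. Then $\|\bar Y-\Pi^\pm Y\|\le\eta/2$, and $U(\Pi^+Y)U'^*=\Pi^-(UYU'^*)$ is within $\eta$ of $\Pi^-Y$. This gives the last claim.
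\end{proof}

\subsection{Proof of Proposition~\ref{prop:models}}

Let $f:[0,1]\to[0,1]$ equal $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$, and be affine in between. It is $4$-Lipschitz, and $|f(\lambda)-\lambda|^2\le2\lambda(1-\lambda)$.

\paragraph{Construction.}
Fix $n$, take the dilation of Lemma~\ref{lem:dilation}, and put $P=WW^*$. The commutators of $P$ with $\hat T$ and with each $\hat B_i$ have norm at most $2\eta_n$. By Lemma~\ref{lem:average}, the positive contraction $\bar P$ commutes with the window, and
\[
\Tr(\bar P-\bar P^2)=\|P-\bar P\|^2\le\Delta_n,\qquad\|[\bar P,\hat T]\|\le4\eta_n .
\]
Let $Q^0$ be the spectral projection of $\bar P$ for $(\frac12,1]$. These bounds and \eqref{eq:lip} give $\Tr|\bar P-Q^0|\le2\Delta_n$ and
\begin{equation}\label{eq:fP}
\|f(\bar P)-P\|^2=O(\Delta_n),\qquad\rk(f(\bar P)-Q^0)=O(\Delta_n),\qquad\|[f(\bar P),\hat T]\|\le16\eta_n .
\end{equation}
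Put $k_0(x)=\rk\hat E(x)Q^0$. Since $\mu(x)=\Tr\hat E(x)\bar P$, we have $\|\mu-k_0\|_{\ell^1}\le2\Delta_n$. Lemma~\ref{lem:integer} provides a balanced integer-valued $k\le d$ with $\|k-k_0\|_{\ell^1}\le2\Delta_n$. In each $\hat\cK(x)$ choose a subspace of dimension $k(x)$ that contains, or is contained in, the range of $\hat E(x)Q^0$. Let $\cK_n$ be their sum, with the restricted window, and let $Q$ be the projection onto it. Then
\begin{equation}\label{eq:Q}
\rk(Q-Q^0)\le2\Delta_n,\qquad\dim\cK_n\le d+4\Delta_n,\qquad\tail_{O(\Delta_n)}([Q,\hat T])\le16\eta_n .
\end{equation}
By (S3) we may write $Q\hat TQ=T_n|Q\hat TQ|$, where $T_n$ is an $n$-shift on $\cK_n$, extended by zero to $\hat\cK$. If $Q\hat TQ$ has singular values $\lambda_j$ on $\cK_n$, then those of $T_n-Q\hat TQ$ are $1-\lambda_j$. These are at most $(1-\lambda_j^2)^{1/2}$, the singular values of $(1-Q)\hat TQ=[\hat T,Q]Q$. Hence
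\begin{equation}\label{eq:Tn}
\tail_{O(\Delta_n)}(T_n-Q\hat TQ)\le16\eta_n .
\end{equation}
For $n=0$ we have $\eta_0=0$, so $Q=P$ and $W$ identifies $(A,T)$ with the model. This proves (i).

\paragraph{Comparison.}
Let $n\le N$, and mark the objects above with the subscripts $n$ and $N$. Write $Y\approx Y'$ if $\tail_{O(\Delta_N)}(Y-Y')=O(\eta_N)$. By \eqref{eq:Q} and \eqref{eq:Tn},
\[
T_n\approx\hat T_nQ_n,\qquad T_N\approx Q_N\hat T_N .
\]
The operator $Y=W_nW_N^*=P_nYP_N$ is a partial isometry of rank $d$. It satisfies the hypotheses of Lemma~\ref{lem:average} for the $n$-windows, with $\eta=2\eta_N$. Put $Y_1=f(\bar P_n)\,\bar Yf(\bar P_N)$. This is a contraction intertwining the $n$-windows, and by \eqref{eq:fP},
\[
\|Y_1-Y\|^2=O(\Delta_N),\qquad\|\hat T_nY_1-Y_1\hat T_N\|=O(\eta_N).
\]
Only $O(\Delta_N)$ singular values of $Y_1-Y$ exceed $\frac14$. So at least $d-O(\Delta_N)$ singular values of $Y_1$ are at least $\frac34$.

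Let $X_0$ be obtained from $Y_1$ by applying $f$ to the singular values. Equivalently, apply the odd extension of $f$ to $\left(\begin{smallmatrix}0&Y_1\\Y_1^*&0\end{smallmatrix}\right)$ and take the upper right corner. Thus $X_0$ is a contraction that intertwines the $n$-windows and is isometric on a subspace of dimension $d-O(\Delta_N)$. By \eqref{eq:lip}, applied with $\hat T_n\oplus\hat T_N$, we have $\|\hat T_nX_0-X_0\hat T_N\|=O(\eta_N)$.

Finally let $X=Q_nX_0Q_N$. Since $X_0=Q_n^0X_0Q_N^0$, \eqref{eq:Q} gives $\rk(X-X_0)\le4\Delta_N$. So $X$ is isometric on a subspace of dimension $d-O(\Delta_N)$, which necessarily lies in $\cK_N$. By (i), $X$ is an $(n,O(\Delta_N))$-identification. Moreover,
\[
T_nX\approx\hat T_nX\approx\hat T_nX_0\approx X_0\hat T_N\approx X\hat T_N\approx XT_N .
\]
This proves (ii).\qed

\section{Proof of the main result}\label{sec:main}

The following proposition is proved in Section~\ref{sec:spread}. It matters that the coefficient of the tail in (i) is exactly $1$, since this keeps errors from compounding across scales.

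\begin{proposition}[Spreading]\label{prop:spread}
Let $T$ be an $n$-shift for a window on $\cK$, and let $m=\lfloor n/100\rfloor$.
\begin{enumerate}
\item For every exact $n$-shift $S$ and every $r\ge0$,
\[
\dist_m(T)\le\tail_r(T-S)+O\big(\sqrt{r/(n+1)}\big).
\]
\item $\dist_m(T)=O\big(\sqrt{\dim\cK}/(n+1)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $|z|=1$ we have $\min(|z-1|,|z+1|)\le|z^2-1|$. So rounding the eigenvalues of $A$ to $\pm1$ moves $A$ by at most $\eps$ in $\|\cdot\|_{\HS}$, and the commutators in \eqref{eq:hyp} remain bounded by $5\eps$. We may therefore assume that $A$ is an involution and that, in the notation \eqref{eq:eta},
\[
\eta_n\le5\eps\sqrt{2nd}\qquad(n\le M).
\]
Take the models of Proposition~\ref{prop:models} and put $\gamma(n)=\dist_{\lfloor n/100\rfloor}(T_n)$.

Let $N\ge1$ and $n=\lfloor N/100\rfloor$. There is an exact $n$-shift $S'$ on $\cK_N$ with $\|T_N-S'\|=\gamma(N)$. By Proposition~\ref{prop:models}(ii) and Lemma~\ref{lem:transfer}, there is an exact $n$-shift $S$ on $\cK_n$ with
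\[
\tail_{O(\Delta_N)}(T_n-S)\le\gamma(N)+O(\eta_N).
\]
Since $\Delta_N/(n+1)\le200\eta_N^2$, Proposition~\ref{prop:spread}(i) gives
\begin{equation}\label{eq:step}
\gamma(\lfloor N/100\rfloor)\le\gamma(N)+O(\eta_N).
\end{equation}

Now fix $1\le m\le M$. Propositions~\ref{prop:spread}(ii) and~\ref{prop:models}(i) give $\gamma(m)=O(\sqrt d/m+\eta_m)$. Iterating \eqref{eq:step} from $m$ down to $0$, we obtain
\[
\gamma(0)=O\Big(\frac{\sqrt d}m+\sum_{j\ge0}\eta_{\lfloor m/100^j\rfloor}\Big)=\sqrt d\cdot O\Big(\frac1m+\sqrt m\,\eps\Big).
\]
The model at scale $0$ is $(A,T)$ itself. So there is $\widetilde T\in U(d)$ such that $(A,\widetilde T)$ is a representation of $\Gamma$ and $\|T-\widetilde T\|_{\HS}=O(1/m+\sqrt m\,\eps)$. Take $m=\min(M,\lceil\eps^{-2/3}\rceil)$, or $m=M$ if $\eps=0$.
\end{proof}

\section{Marker sets}\label{sec:markers}

Fix an integer $\ell\ge1$. For $x\in\Sigma$, let $w(x)$ be the restriction of $x$ to $[-3\ell,3\ell]$.

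\subsection{Periodic markers}

Let $\cP$ contain one point from each $\sigma$-orbit of size at most $\ell$, and let $q_p$ be the size of the orbit of $p\in\cP$. Define
\[
F_p=\{x:w(x)=w(p)\},\quad\In_p=F_p\setminus\sigma^{q_p}F_p,\quad\Out_p=\sigma^{q_p}F_p\setminus F_p,\quad G_p=F_p\sqcup\Out_p .
\]
Thus $\In_p$ and $\Out_p$ record entering and leaving a long periodic stretch. Let $F$, $\Out$ and $G$ be the unions of the corresponding sets over $p\in\cP$.

\begin{lemma}\label{lem:periodic-sets}
\begin{enumerate}
\item The sets $G_p$ and $\sigma^jF_p$, for $p\in\cP$ and $0<j<q_p$, are pairwise disjoint.
\item $\sigma^j\Out\cap G=\emptyset$ for $1\le j\le\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le j\le2\ell$, the points of $\sigma^jF_p$ agree with $\sigma^jp$ on $[-3\ell,\ell]$. Two sequences with periods at most $\ell$ that agree in $2\ell$ consecutive places are equal \cite{FW}. Hence, for $0\le j,j'\le2\ell$, the sets $\sigma^jF_p$ and $\sigma^{j'}F_{p'}$ can meet only if $p=p'$ and $j\equiv j'\pmod{q_p}$. This proves (i).

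It also reduces (ii) to showing $\sigma^j\Out_p\cap G_p=\emptyset$ when $j\le\ell$ is a positive multiple of $q_p$. A point $x\in\Out_p$ differs from $p$ at some $i\in(3\ell-q_p,3\ell]$. So $\sigma^jx$ differs from $p$ at $i-j\in[-3\ell,3\ell-q_p]$. All points of $G_p$ agree with $p$ on that interval.
\end{proof}

\subsection{Random markers}

As in \cite[Section 8.1]{KK}, order the words $\{\pm1\}^{[-3\ell,3\ell]}$ uniformly at random. Let $Z$ be the set of $x\notin F$ with the following property: for $J=[0,\ell)$ or for $J=(-\ell,0]$, the words $w(\sigma^jx)$, $j\in J$, are distinct and $w(x)$ is the least of them. The set $Z$ is $4\ell$-defined.

\begin{lemma}\label{lem:markers}
For each $x\in\Sigma$ we have $\Pr(x\in Z)\le2/\ell$. For every order and every $x$, at least one of the points $\sigma^jx$, $0\le j<2\ell$, lies in $F\cup Z$.
\end{lemma}
\begin{proof}
A given one of $\ell$ distinct words is the least with probability $1/\ell$, which gives the first claim.

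For the second, assume none of these points lies in $F$. Suppose $w(\sigma^jx)=w(\sigma^{j'}x)$ with $0\le j<j'<2\ell$ and $j'-j<\ell$. Then $x$ agrees on $[j-3\ell,j'+3\ell]$ with a sequence $y$ of period $j'-j$. Some $\sigma^iy$ with $j\le i<j'$ belongs to $\cP$, so $\sigma^ix\in F$, a contradiction. Thus any $\ell$ consecutive words in our list are distinct. Choose $j\in[0,2\ell)$ with $w(\sigma^jx)$ least. One of $[j,j+\ell)$ and $(j-\ell,j]$ is contained in $[0,2\ell)$, so $\sigma^jx\in Z$.
\end{proof}

\section{Spreading errors of small rank}\label{sec:spread}

Throughout this section $\ell\ge1$, the space $\cK$ carries a $10\ell$-window, and the notation of Section~\ref{sec:markers} is in force.

\subsection{Gradual exchange}

\begin{lemma}\label{lem:berg}
Let $U$ be a $2\ell$-shift, and let $h\in\cM_{2\ell}$ be skew-adjoint with $\|h\|_{\op}\le\pi$. Put
\[
U_j=e^{jh/\ell}U,\qquad V_j=U_j\cdots U_1,\qquad h_j=V_j^*hV_j,\qquad b=\max_{1\le k\le\ell}\Big\|\sum_{j=0}^{k-1}h_j\Big\|,
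\]
with $V_0=1$. Then $|\dist_\ell(e^hU)-\dist_\ell(U)|=O(b/\ell)$.
\end{lemma}
\begin{proof}
We have
\[
V_j^*U_jV_j=V_{j-1}^*U_jV_{j-1}=e^{h_{j-1}/\ell}\,V_{j-1}^*U_{j-1}V_{j-1}.
\]
Hence $V_k^*U_kV_k=R_kU$, where $R_k=e^{h_{k-1}/\ell}\cdots e^{h_0/\ell}$ and $R_0=1$. So $R_\ell U$ is the conjugate of $U_\ell=e^hU$ by $V_\ell^*U_\ell^{\,\ell}$, which lies in $\cM_\ell$ by (S2). By (S1), it suffices to prove $\|R_\ell-1\|=O(b/\ell)$. Write
\[
R_k-1=\sum_{j<k}(e^{h_j/\ell}-1)+\sum_{j<k}(e^{h_j/\ell}-1)(R_j-1).
\]
Here $\|e^{h_j/\ell}-1\|_{\op}\le\pi/\ell$ and $\|e^{h_j/\ell}-1-h_j/\ell\|\le\pi\|h\|/(2\ell^2)$, while $\|h\|\le b$. Thus for $k\le\ell$,
\[
\|R_k-1\|\le\frac{3b}\ell+\frac\pi\ell\sum_{j<k}\|R_j-1\| .
\]
By induction, $\|R_k-1\|\le(3b/\ell)(1+\pi/\ell)^k\le3e^\pi b/\ell$.
\end{proof}

In both of our applications the $h_j$ are sufficiently orthogonal that $b$ grows like $\sqrt\ell$ rather than $\ell$.

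\subsection{Errors on the periodic markers}

\begin{lemma}\label{lem:periodic}
Let $S$ be an exact $5\ell$-shift. Let $g$ be a unitary that preserves each $\cK(F_p)$ and is the identity on $\cK(F)^\perp$. Then
\[
\dist_\ell(gS)^2=O\Big(\frac1\ell\min\Big\{\rk(g-1),\ \frac{\dim\cK}\ell\Big\}\Big).
\]
\end{lemma}
\begin{proof}
All sets in this proof are $5\ell$-defined, so $S$ moves their subspaces as in (S2). Write $g=\prod_pg_p$, with $g_p$ acting on $\cK(F_p)$, and put
\[
r_p=\rk(g_p-1),\qquad d_p=\dim\cK(\Out_p)=\dim\cK(\In_p),\qquad s=\sum_p\min(r_p,d_p).
\]
The two dimensions agree because $S^{q_p}\cK(F_p)=\cK(\sigma^{q_p}F_p)$. By Lemma~\ref{lem:periodic-sets}(ii), the sets $\sigma^j\Out$, $0\le j<\ell$, are disjoint, so $\sum_pd_p\le\dim\cK/\ell$. It therefore suffices to show that $\dist_\ell(gS)=O(\sqrt{s/\ell})$.

Let $\cG$ be the group of unitaries that preserve each $\cK(G_p)$ and are the identity on $\cK(G)^\perp$. The points of $G_p$ agree with $p$ on $[-2\ell,2\ell]$, so $\cG\subset\cM_{2\ell}$. A \emph{move} is an element $e^{Y-Y^*}\in\cG$, where $Y=\sum_pY_p$ and
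\[
Y_p=E(\Out_p)\,Y_p\,E(G_p),\qquad\|Y_p\|_{\op}\le\pi/2,\qquad\rk Y_p\le\min(r_p,d_p).
\]

\emph{For $u\in\cG$, multiplying $uS$ on the left by a move changes $\dist_\ell$ by $O(\sqrt{s/\ell})$.} Apply Lemma~\ref{lem:berg} with $U=uS$ and $h=Y-Y^*$. Each $U_j$ lies in $\cG S$. By Lemma~\ref{lem:periodic-sets}(ii) and induction, a product of $k$ elements of $\cG S$, with $1\le k\le\ell$, maps $\cK(\Out)$ onto $\cK(\sigma^k\Out)$, which is orthogonal to $\cK(\Out)$. Hence the spaces $V_j^*\cK(\Out)$, $0\le j<\ell$, are pairwise orthogonal. They contain the ranges of the operators $V_j^*YV_j$. So $b\le2\sqrt\ell\,\|Y\|\le\pi\sqrt{\ell s}$, as required.

\emph{Three moves take $gS$ to an exact $2\ell$-shift.} We specify the components of the moves for each $p$ separately. For a partial isometry $J$ whose initial space is orthogonal to its range, let $\Rot(J)=\exp(\frac\pi2(J-J^*))$. This unitary acts as $J$ on the initial space, as $-J^*$ on the range, and trivially elsewhere.

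Suppose $r_p\le d_p$. Let $J$ map the range of $g_p-1$ isometrically into $\cK(\Out_p)$. Then $\Rot(-J)\Rot(Jg_p^*)g_p$ is the identity on the orthogonal complement of the range of $J$. So it equals $e^{-h}$, with $h$ skew-adjoint, supported on that range, and $\|h\|_{\op}\le\pi$. The components $\Rot(Jg_p^*)$, $\Rot(-J)$ and $e^h$ (the last with $Y_p=h/2$) therefore cancel $g_p$.

Suppose $r_p>d_p$, and call such $p$ \emph{heavy}. In a fixed monomial basis for $(B_0,S)$, let $J_p$ map the basis vectors of $\cK(\In_p)$ bijectively to those of $\cK(\Out_p)$. We use one nontrivial component, $\Rot(J_pg_p^*)$, which turns $g_p$ into $g_p\Rot(J_p)$.

After the three moves we are left with the $2\ell$-shift $g'RS$, where $g'=\prod g_p$ and $R=\prod\Rot(J_p)$, both products being over the heavy $p$. The operator $RS$ is monomial. For heavy $p$, the unitary $R$ maps $\cK(\sigma^{q_p}F_p)$ onto $\cK(F_p)$. So by Lemma~\ref{lem:periodic-sets}(i), both $RS$ and $g'RS$ permute the spaces $\cK(\sigma^jF_p)$, $0\le j<q_p$, cyclically. Since $B_0$ is a scalar on each of these spaces, $(B_0,g'RS)$ is a representation of $\Gamma$ on their sum. On the orthogonal complement of all these spaces, $g'RS$ agrees with the monomial operator $RS$. Hence $g'RS$ is exact.
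\end{proof}

\subsection{Moving an error onto the markers}

Let $T$ be a $10\ell$-shift and $S$ an exact $10\ell$-shift. Since $S^*T\in\cM_{9\ell}$, the formula
\[
\nu(\Lambda)=\rk\big((T-S)E(\Lambda)\big)
\]
defines a measure of total mass $\rk(T-S)$ on the $9\ell$-defined sets. Fix an order on words. Put $\Omega=F\cup Z$ and $\tau(x)=\min\{j\ge1:\sigma^jx\in\Omega\}$, so that $\tau\le2\ell$ by Lemma~\ref{lem:markers}.

\begin{lemma}\label{lem:concentrate}
We can write $T=gS_1$, where $S_1$ is an exact $8\ell$-shift and $g\in\cM_{7\ell}$ is the identity on $\cK(\Omega)^\perp$, in such a way that for every $5\ell$-defined set $\Lambda$,
\begin{equation}\label{eq:rank}
\rk\big((g-1)E(\Lambda)\big)\le\nu\{x:\sigma^{\tau(x)}x\in\Lambda\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $D_j$ be the set of $x$ for which $j$ is the least nonnegative integer with $\sigma^{-j}x\in\Omega$. The sets $D_0,\dots,D_{2\ell-1}$ are $6\ell$-defined and partition $\Sigma$. By (S2), $T^jS^{-j}\in\cM_{8\ell}$ for $j\le2\ell$. Hence
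\[
u=\sum_{j=0}^{2\ell-1}T^jS^{-j}E(D_j)
\]
is a unitary in $\cM_{8\ell}$. So $S_1=uSu^*$ is an exact $8\ell$-shift, and $g=TS_1^*\in\cM_{7\ell}$.

For $1\le j\le2\ell$ put $\Omega_j=\Omega\cap\sigma D_{j-1}$. These sets partition $\Omega=D_0$, and $\sigma D_{j-1}=D_j\sqcup\Omega_j$, where $D_{2\ell}=\emptyset$. Therefore
\[
(g-1)u=TuS^*-u=\sum_{j=1}^{2\ell}(T^jS^{-j}-1)E(\Omega_j)=\sum_{j=1}^{2\ell}\sum_{i=1}^jT^{i-1}(T-S)S^{-i}E(\Omega_j).
\]
As $u$ commutes with $E(\Omega)$, this shows that $g$ is the identity on $\cK(\Omega)^\perp$. Multiplying on the right by $E(\Lambda)$ and using (S2) gives
\[
\rk\big((g-1)E(\Lambda)\big)\le\sum_{1\le i\le j\le2\ell}\nu\big(\sigma^{-i}(\Omega_j\cap\Lambda)\big).
\]
The sets on the right are $7\ell$-defined. They are disjoint, because $\tau=i$ on $\sigma^{-i}\Omega_j$. This proves \eqref{eq:rank}.
\end{proof}

The unitary $g$ commutes with $E(Z)$ and with each $E(F_p)$. Let $g_0$ be its part on $\cK(F)$, and let $h$ be the principal logarithm of its part on $\cK(Z)$. Then
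\begin{equation}\label{eq:factor}
T=e^hg_0S_1,\qquad h,g_0\in\cM_{7\ell},\qquad h=-h^*=hE(Z),\qquad\|h\|_{\op}\le\pi,
\end{equation}
and Lemma~\ref{lem:periodic} applies to $g_0S_1$.

\begin{lemma}\label{lem:lowrank}
If $T$ is a $10\ell$-shift, $S$ is an exact $10\ell$-shift and $\rk(T-S)\le r$, then $\dist_\ell(T)=O(\sqrt{r/\ell})$.
\end{lemma}
\begin{proof}
The measure $\nu$ does not depend on the order. So by Lemma~\ref{lem:markers} we can choose an order for which $\sum_{|j|<3\ell}\nu(\sigma^{-j}Z)\le12r$. Then \eqref{eq:rank} gives
\begin{equation}\label{eq:weighted}
\rk(g-1)\le r,\qquad\sum_{|k|<\ell}\rk\big((g-1)E(\sigma^kZ)\big)\le12r .
\end{equation}
By Lemma~\ref{lem:periodic}, $\dist_\ell(g_0S_1)=O(\sqrt{r/\ell})$.

Now apply Lemma~\ref{lem:berg} with $U=g_0S_1$ and the $h$ of \eqref{eq:factor}. Let $0\le i<j<\ell$ and $k=j-i$. The operator $V=V_jV_i^*$ is a product of $k$ many $7\ell$-shifts. Since $h=hE(Z)$, (S2) gives
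\[
\langle h_i,h_j\rangle=\langle h,V^*hV\rangle=\big\langle hE(\sigma^{-k}Z),\,V^*hE(\sigma^kZ)V\big\rangle .
\]
Hence $2|\langle h_i,h_j\rangle|\le\|hE(\sigma^{-k}Z)\|^2+\|hE(\sigma^kZ)\|^2$. Summing over pairs and using \eqref{eq:weighted},
\[
b^2\le\ell\sum_{|k|<\ell}\|hE(\sigma^kZ)\|^2\le12\pi^2\ell r .
\]
So $\dist_\ell(T)\le\dist_\ell(g_0S_1)+O(\sqrt{r/\ell})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spread}}

An exact $n$-shift $S$ exists by Lemma~\ref{lem:transfer}. If $n<100$, both claims follow from $\|T-S\|_{\op}\le2$. So assume $m\ge1$, in which case $100m\le n<200m$.

(i) The unitary $S^*T$ commutes with $B_i$ for $-n<i\le n$. Diagonalize these operators simultaneously. Let $v$ be obtained from $S^*T$ by keeping the $\lfloor r\rfloor$ eigenvalues farthest from $1$ and replacing the others by $1$. Then $Sv$ is an $n$-shift with $\rk(Sv-S)\le r$ and $\|T-Sv\|=\tail_r(T-S)$. Apply Lemma~\ref{lem:lowrank} to $Sv$ with $\ell=m$.

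(ii) Take $\ell=10m$. By Lemma~\ref{lem:markers}, there is an order with $\dim\cK(Z)\le2\dim\cK/\ell$. Write $T=e^hg_0S_1$ as in \eqref{eq:factor}. By Lemma~\ref{lem:periodic}, there is an exact $10m$-shift $S_2$ with
\[
\|T-e^hS_2\|=\|g_0S_1-S_2\|=O(\sqrt{\dim\cK}/m).
\]
The operator $e^hS_2$ is a $10m$-shift, and $\rk(e^hS_2-S_2)\le\dim\cK/(5m)$. Lemma~\ref{lem:lowrank}, with $m$ in place of $\ell$, gives $\dist_m(e^hS_2)=O(\sqrt{\dim\cK}/m)$.\qed

\section{Application to stability rate and stability radius}\label{sec:rate}

We use the definitions of \cite[Section 7]{DV}. Let $\mathcal B(r)$ be the ball of radius $r$ in $\Gamma$ for the generating set $\{a,t\}$. The \emph{local defect} $L_r(\varphi)$ of a map $\varphi:\mathcal B(r)\to U(d)$ is the maximum of $\|\varphi(gh)-\varphi(g)\varphi(h)\|_{\HS}$ over $g,h,gh\in\mathcal B(r)$. Its \emph{global defect} $G(\varphi)$ is the distance of $(\varphi(a),\varphi(t))$ from the representations of $\Gamma$. The rate $\SRate_\Gamma^r(\kappa)$ is the supremum of those $\delta\ge0$ for which $L_r(\varphi)<\delta$ implies $G(\varphi)<\kappa$. The radius $\SRad_\Gamma(1/\kappa)$ is the least $r$ for which this rate is positive.

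For the local defect, a single scale is enough.

\begin{proposition}\label{prop:ball}
For $r\ge1$, every $\varphi:\mathcal B(r)\to U(d)$ satisfies $G(\varphi)=O(1/r+L_r(\varphi))$.
\end{proposition}
\begin{proof}
We may assume $n=\lfloor r/19\rfloor\ge1$. Put $\delta=\sqrt d\,L_r(\varphi)$, $T=\varphi(t)$, $a_i=t^{-i}at^i$ and $H_k=\langle a_i:|i|\le k\rangle$. Elements of $H_k$ have length at most $6k+1$, so $H_{3n}\subset\mathcal B(r)$.

\emph{Step 1: commuting lamps.} This step is the argument of \cite{GH,DOT} for an abelian group. Define $W:\C^d\to L^2(H_{3n};\C^d)$ by $(Wv)(s)=\varphi(s)v$, and let $\lambda$ be the translation representation. Then $\|\lambda(s)W-W\varphi(s)\|\le\delta$, so $P=WW^*$ is within $2\delta$ of $\bar P=\E_s\lambda(s)P\lambda(s)$. Diagonalize $\bar P$ and $\lambda$ together, and let $Q$ project onto $d$ basis vectors with the largest eigenvalues of $\bar P$. No projection of rank $d$ is closer to $\bar P$, so $\|Q-P\|\le4\delta$. The polar decomposition of $QW$ gives an isometry $W'$ onto the range of $Q$ with $\|W'-W\|\le8\delta$. Thus $\rho=W'^*\lambda W'$ is a representation of $H_{3n}$ on $\C^d$, uniformly within $O(\delta)$ of $\varphi$. Consequently,
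\begin{equation}\label{eq:cov}
\|\rho(s)\varphi(t^j)-\varphi(t^j)\rho(t^{-j}st^j)\|=O(\delta)\qquad(s\in H_n,\ 0\le j\le2n).
\end{equation}

\emph{Step 2: balancing.} Let $E_j$ be the spectral measure of the $n$-window $(\rho(a_{i+j}))_{|i|\le n}$, and let $k_j(x)=\rk E_j(x)$. By \eqref{eq:cov} and Plancherel's identity,
\[
\sum_x\|\varphi(t^j)^*E_0(x)\varphi(t^j)-E_j(x)\|^2=O(\delta^2).
\]
Any two projections satisfy $|\rk E-\rk E'|\le\|E-E'\|^2$ \cite[Lemma 2.4]{DV}. So $\|k_j-k_0\|_{\ell^1}=O(\delta^2)$ for $0\le j\le2n$. Since $k_j^+=k_{j+1}^-$, the average $\bar k=\frac1{2n}\sum_{j=0}^{2n-1}k_j$ satisfies
\[
\|\bar k^+-\bar k^-\|_{\ell^1}=\tfrac1{2n}\|k_{2n}^--k_0^-\|_{\ell^1}=O(\delta^2/n).
\]
Any vertex of the de Bruijn graph is joined to any other by a directed walk of length $2n$. Add to $\bar k$ such walks, from the vertices where $\bar k^+>\bar k^-$ to those where $\bar k^+<\bar k^-$, with weights that cancel the imbalance. The total weight is $O(\delta^2/n)$, so we get a balanced function within $O(\delta^2)$ of $k_0$. By Lemma~\ref{lem:integer} there is an integer-valued one, say $k$.

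\emph{Step 3: a model.} Let $\cK$ carry a representation $\rho'$ of $H_n$ with multiplicities $k$, viewed as an $n$-window. There is a partial isometry $X:\cK\to\C^d$ which is an $(n,O(\delta^2))$-identification. Put $Y=X^*TX$, so that $\|TX-XY\|$ and $\|1-Y^*Y\|$ are $O(\delta)$. The average of $\rho'(s)Y\rho'(t^{-1}st)$ over $s\in\langle a_{-n},\dots,a_{n-1}\rangle$ satisfies \eqref{eq:shift} with $m=n$. By \eqref{eq:cov}, it is within $O(\delta)$ of $Y$. Taking its polar part as in (S3), we get an $n$-shift $T'$ with $\|TX-XT'\|=O(\delta)$.

By Proposition~\ref{prop:spread}(ii), $T'$ is within $O(\sqrt d/n+\delta)$ of an exact $0$-shift. Lemma~\ref{lem:transfer}, applied to the $0$-windows, gives a representation $(\rho(a),S)$ of $\Gamma$ on $\C^d$ with $\tail_{O(\delta^2)}(T-S)=O(\sqrt d/n+\delta)$. Since $\|T-S\|_{\op}\le2$, it follows that $\|T-S\|=O(\sqrt d/n+\delta)$.
\end{proof}

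\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Proposition~\ref{prop:ball} gives $\SRate^r_\Gamma(\kappa)\ge c\kappa$ for $r\ge C/\kappa$, and hence $\SRad_\Gamma(r)=O(r)$. The linear lower bound on the radius is \cite[Proposition A.1]{DV}. For the upper bound on the rate, take $d=1$, let $\varphi(a)=z$ with $|z-1|=\kappa$, and let $\varphi=1$ elsewhere. Then $L_r(\varphi)\le3\kappa$ and $G(\varphi)=\kappa$.
\end{proof}

\appendix
\section{Matching lower bounds}\label{sec:lower}

\begin{proposition}[The simplex]\label{prop:simplex}
For every $d\ge2$ there are $A,T\in U(d)$ with $A^2=1$ and
\[
\|[A,T^{-i}AT^i]\|_{\HS}^2\le32/d^3\qquad\text{for all }i\in\Z,
\]
whose distance from the representations of $\Gamma$ is at least $1/(4d)$.
\end{proposition}
\begin{proof}
Identify $\C^d$ with the vectors in $\C^{d+1}$ whose coordinates sum to zero, and let $T$ be the cyclic shift of coordinates. Let $v_0,\dots,v_d$ be the normalized projections of the standard basis vectors. With indices modulo $d+1$,
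\[
Tv_j=v_{j+1},\qquad\langle v_i,v_j\rangle=-\frac1d\quad(i\ne j),\qquad\sum_{j=0}^dv_jv_j^*=\frac{d+1}d\cdot1 .
\]
Put $A=1-2v_0v_0^*$. For $j\neq0$ we have $\|[v_0v_0^*,v_jv_j^*]\|^2=2d^{-2}(1-d^{-2})$, which gives the bound on the commutators.

Let $(\widetilde A,\widetilde T)$ be a representation at distance $\kappa$, and suppose $\kappa<1/(4d)$. The projection $(1-\widetilde A)/2$ is within $\kappa\sqrt d/2<1$ of $v_0v_0^*$. So it has the form $ww^*$ for a unit vector $w$. Choosing the phase so that $\langle w,v_0\rangle\ge0$, we have
\[
\|w-v_0\|\le\|ww^*-v_0v_0^*\|\le\kappa\sqrt d/2 .
\]
The projections onto the lines $\C\widetilde T^jw$ commute, so any two of these lines are equal or orthogonal. There cannot be $d+1$ orthogonal lines in $\C^d$. Hence $\widetilde T^qw\in\C w$ for some $1\le q\le d$. On the other hand, by telescoping and Cauchy--Schwarz,
\[
\|\widetilde T^qv_0-v_q\|\le\sum_{j<q}\|(\widetilde T-T)v_j\|\le\sqrt d\,\sqrt{\frac{d+1}d}\;\|\widetilde T-T\|\le\kappa\sqrt{d(d+1)} .
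\]
Therefore
\[
1=|\langle\widetilde T^qw,w\rangle|\le|\langle v_q,v_0\rangle|+\kappa\sqrt{d(d+1)}+\kappa\sqrt d\le\tfrac12+2d\kappa<1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $0<\eps\le1$, apply Proposition~\ref{prop:simplex} with $d=\lceil(32/\eps^2)^{1/3}\rceil\le5\eps^{-2/3}$. This gives $\omega(M,\eps)\ge\eps^{2/3}/20$ for every $M$.

For the other term we recall the example of \cite[Appendix A]{DV}. Let $m=2M$, and let $T$ permute $4m$ copies of $\C^2$ cyclically. Let $A$ act on four consecutive blocks of $m$ copies by
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad1,\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad1,
\]
respectively. Then \eqref{eq:hyp} holds with $\eps=0$, while $\|[A,T^{-2m}AT^{2m}]\|_{\HS}=\sqrt2$. Moving $A$ and $T$ by at most $\kappa$ changes this commutator by at most $(8m+4)\kappa$. So $\omega(M,\eps)\ge\sqrt2/(16M+4)$ for every $\eps\ge0$.
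\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BL} O.~Becker and A.~Lubotzky, \emph{Group stability and Property (T)}, J. Funct. Anal. 278 (2020), 108298.
\bibitem{BM} O.~Becker and J.~Mosheiff, \emph{Abelian groups are polynomially stable}, Int. Math. Res. Not. IMRN (2021).
\bibitem{Berg} I.~D.~Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1975), 377--383.
\bibitem{CVY} M.~Chapman, T.~Vidick and H.~Yuen, \emph{Efficiently stable presentations from error-correcting codes}, arXiv:2311.04681.
\bibitem{DOT} M.~De~Chiffre, N.~Ozawa and A.~Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, Mathematika 65 (2019), 98--118.
\bibitem{DLV} A.~Dogon, A.~Levit and I.~Vigdorovich, \emph{Characters of diagonal products and Hilbert--Schmidt stability}, preprint, 2024.
\bibitem{DV} A.~Dogon and T.~Vidick, \emph{Polynomial Hilbert--Schmidt stability of the lamplighter group}, arXiv:2607.20135.
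\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.
\bibitem{Gao} J.~Gao, \emph{Quantum union bounds for sequential projective measurements}, arXiv:1410.5688.
\bibitem{Glebsky} L.~Glebsky, \emph{Almost commuting matrices with respect to normalized Hilbert--Schmidt norm}, arXiv:1002.3082.
\bibitem{GH} W.~T.~Gowers and O.~Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. 208 (2017), 1784--1817.
\bibitem{KK} D.~Kempa and T.~Kociumaka, \emph{String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure}, STOC 2019, arXiv:1904.04228.
\bibitem{KMW} S.~Khabbazi Oskouei, S.~Mancini and M.~M.~Wilde, \emph{Union bound for quantum information processing}, arXiv:1804.08144.
\bibitem{LL} A.~Levit and A.~Lubotzky, \emph{Infinitely presented permutation stable groups and invariant random subgroups of metabelian groups}, Ergodic Theory Dynam. Systems 42 (2022).
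\bibitem{LV} A.~Levit and I.~Vigdorovich, \emph{Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures}, Math. Ann. 389 (2024).
\bibitem{Loring} T.~A.~Loring, \emph{Berg's technique for pseudo-actions with applications to AF embeddings}, Canad. J. Math. 43 (1991), 119--157.
\bibitem{OV} R.~O'Donnell and R.~Venkateswaran, \emph{The quantum union bound made easy}, arXiv:2103.07827.
\bibitem{Schrijver} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
\end{thebibliography}
}

\end{document}
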